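\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}

\begin{document}

\title{The sharp order of Martio's bound for the local index of a quasiregular mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Martio proved in 1970 that the least local index of a quasiregular mapping $f$ on a continuum in $\R^n$ is at most $n^{n-1}K_I(f)$. On a rectifiable arc the factor $n^{n-1}$ can be omitted. We show that on a general arc it cannot, and that the best factor is at least $(n/64)^{n-1}$. More generally, we prove that Martio's factor $(n/p)^{n-1}$, for sets with $p$-dimensional image, is sharp up to an absolute constant in the base, uniformly for $1\le p\le n-2$.
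\end{abstract}

\section{Introduction}

In dimensions three and higher, a quasiregular mapping that winds many times around a curve must have large distortion. The basic quantitative form of this principle is the following result of Martio; see also \cite[\S III.5]{R}.

\begin{thmA}[\cite{M}]
Let $f$ be a non-constant quasiregular mapping on a domain in $\R^n$, let $p>0$, and let $F$ be a compact subset of the branch set $B_f$. If $f(F)$ has positive $p$-dimensional Hausdorff measure, then
\[ \min_{x\in F} i(x,f)\le \left(\frac np\right)^{n-1}K_I(f). \]
In particular, $\min_{x\in F} i(x,f)\le n^{n-1}K_I(f)$ if $F$ is a non-degenerate continuum.
\end{thmA}

Here a continuous mapping $f$ from a domain in $\R^n$ to $\R^n$ is \emph{quasiregular} if it lies in $W^{1,n}_{\rm loc}$ and $\|Df\|^n\le KJ_f$ almost everywhere, for some constant $K$. It is \emph{quasiconformal} if it is also injective. The \emph{inner dilatation} $K_I(f)$ is the least constant such that
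\[ J_f\le K_I(f)\,\ell(Df)^n \quad\mbox{almost everywhere, where}\quad \ell(Df)=\min_{|e|=1}|Df\,e|. \]
The \emph{local index} $i(x,f)$ is the local topological degree of $f$ at $x$, and $B_f$ is the set where $i(x,f)\ge2$. We refer to \cite{R} for the general theory.

This article is concerned with the question of whether the factor $(n/p)^{n-1}$ in Theorem~A is needed when $p\ge1$ and, if it is, how large it must be. The factor comes from Martio's estimate \cite[Theorem III.4.7]{R} that, for each fixed $x$,
\[ |f(x')-f(x)|=O(|x'-x|^{\mu}) \quad\mbox{as } x'\to x,\qquad \mu=\left(\frac{i(x,f)}{K_I(f)}\right)^{1/(n-1)}. \]
If we split $F$ into countably many sets on which this estimate is uniform, and write $\dim$ for Hausdorff dimension, then we obtain
\begin{equation}\label{eq:dim}
\min_{x\in F}i(x,f)\le\left(\frac{\dim F}{\dim f(F)}\right)^{n-1}K_I(f)
\end{equation}
whenever $\dim f(F)>0$. Thus every rectifiable arc $F$ satisfies
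\begin{equation}\label{eq:one}
\min_{x\in F}i(x,f)\le K_I(f).
\end{equation}
Equality holds on the axis of the winding map, which is given in cylindrical co-ordinates by $(r,\theta,z)\mapsto(r,N\theta,z)$.

The strong form of Martio's conjecture states that \eqref{eq:one} also holds for $F=B_f$, whenever $n\ge3$ and $B_f\ne\emptyset$; see \cite{H,MRV,T1}. Partial results on the conjecture can be found in \cite{KLT,Ra,T1,T2}. For small sets $F$, on the other hand, \eqref{eq:one} is false. With the dilatation kept bounded, the local index can be arbitrarily large at a point \cite{MRV}, and even on a Cantor set, as Rickman \cite{R85} showed in dimension three. In such examples Theorem~A forces the dimension of $f(F)$ to tend to zero, so they say nothing about continua. To our knowledge, no continuum violating \eqref{eq:one} has previously been found, and the best factor for continua was known only to lie between $1$ and $n^{n-1}$. We will show that the upper end of this range is the correct order.

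\section{Statement of results}

We call $F\subseteq\R^n$ a \emph{$p$-quasiplane} if it is the image of a $p$-dimensional plane under a quasiconformal homeomorphism of $\R^n$.

\begin{theorem}\label{thm:main}
Let $n$ and $p$ be integers with $1\le p\le n-2$. There exist a quasiregular mapping $f:\R^n\to\R^n$ of finite degree and a $p$-quasiplane $F\subseteq B_f$ such that $f$ maps $F$ homeomorphically onto a $p$-dimensional plane and
\[ i(x,f)=\deg f\ge\left(\frac{n}{64p}\right)^{n-1}K_I(f)\quad\mbox{for all }x\in F. \]
\end{theorem}

Let $M(n,p)$ denote the smallest number that can replace $(n/p)^{n-1}$ in Theorem~A. Taking the part of $F$ that is mapped onto a closed cube gives the following.

\begin{corollary}
For all integers $1\le p\le n-2$,
\[ \frac{n}{64p}\le M(n,p)^{1/(n-1)}\le\frac np. \]
In every dimension $n\ge65$, inequality \eqref{eq:one} fails for some quasiregular mapping $f$ and some arc $F$ whose image is a line segment.
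\end{corollary}

Our second result shows that the base of the exponential in \eqref{eq:dim} cannot be reduced at all. In particular, \eqref{eq:one} can fail by an exponentially large factor on arcs whose dimension is as close to $1$ as we please.

\begin{theorem}\label{thm:dim}
Let $d>1$ be real and let $p\ge1$ be an integer. There is a constant $C=C(d,p)$ with the following property. For every $n\ge C$ there exist a quasiregular mapping $f:\R^n\to\R^n$ of finite degree and a $p$-quasiplane $F\subseteq B_f$ such that $\dim F=dp$, the image $f(F)$ is a $p$-dimensional plane, and
\[ n^{-C}d^{\,n-1}\le\frac{i(x,f)}{K_I(f)}\le d^{\,n-1}\quad\mbox{for all }x\in F. \]
\end{theorem}

These results do not decide Martio's conjecture, because our counterexamples to \eqref{eq:one} also have branch points of index two outside $F$. They do show that a proof of the conjecture must use more than the presence of a continuum, or even of a quasiplane of topological dimension less than $n/64$, in the branch set. We do not know the least dimension in which \eqref{eq:one} fails for a continuum, and we have not tried to optimize the number $64$.

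The examples have the form $f=W\circ\Phi^{-1}$, where $W$ winds around a $p$-dimensional plane and $\Phi$ is a quasiconformal map that takes this plane to a snowflake. Compositions of the ordinary winding map with such quasiconformal maps were used by Gehring and V\"ais\"al\"a \cite{GV} to produce large branch sets, and in \cite{BH,KTW} to produce smooth quasiregular mappings with branching. The new point here is that the composition can have much smaller inner dilatation than $W$ itself.

In Section~\ref{sect:W} we construct $W$ and reduce the problem to an estimate for the derivative of $\Phi$ in just $p+1$ directions. Section~\ref{sect:curve} describes a snowflake curve together with a family of smooth curves that approach it unusually slowly. This family is used in Section~\ref{sect:Phi} to build $\Phi$. The two theorems are deduced in Section~\ref{sect:proofs}.

\section{Generalized winding mappings}\label{sect:W}

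Throughout, $|\cdot|$ is the Euclidean norm, $\|\cdot\|_\infty$ is the maximum norm, and $\|\cdot\|$ is the Euclidean operator norm. The closed unit ball of $\R^k$ is $\mathbb B^k$, its volume is $\omega_k$ and its boundary is $S^{k-1}$. We write $\R^n=\R^p\times\R^q$, where $q\ge2$, and put
\[ P=\R^p\times\{0\},\qquad E_z=\R^p\times\R z\quad\mbox{for } z\in\R^q\setminus\{0\}. \]
A map $\Theta$ is called \emph{homogeneous} if $\Theta(tz)=t\Theta(z)$ for $t\ge0$.

\subsection{Mappings with constant Jacobian}

Maps of the following kind are constructed in \cite{GHKR}. We include a short proof of the form that we need.

\begin{lemma}\label{lem:cube}
For each $k\ge1$ there is a homogeneous bi-Lipschitz homeomorphism $\Theta_k$ of $\R^k$ such that $\|\Theta_k(a)\|_\infty=|a|$ and $|J_{\Theta_k}|=2^k/\omega_k$ almost everywhere. There is also a bi-Lipschitz map with constant Jacobian from $[0,1]^k$ onto a closed hemisphere of $S^k$.
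\end{lemma}

\begin{proof}
Both claims are clear for $k=1$, so let $k\ge2$. The sphere $S^{k-1}$ and the boundary of the cylinder $\mathbb B^{k-1}\times[-1,1]$ are surfaces of revolution about the last co-ordinate axis. Parametrize their meridians by arc length $t$ from the north pole, and let $\rho_1(t)$ and $\rho_2(t)$ be the respective distances from the axis. Map each meridian of the sphere to the corresponding meridian of the cylinder by $t\mapsto\psi(t)$, where
\[ \int_0^{\psi(t)}\rho_2^{k-2}=c\int_0^t\rho_1^{k-2} \]
and $c$ is the ratio of the two total areas. This map multiplies area by $c$. Each $\rho_j$ is comparable to the distance along the meridian to the nearer pole. It follows that $\rho_2\circ\psi$ is comparable to $\rho_1$, and then that $\psi'$ is bounded above and away from zero. Hence the map is bi-Lipschitz.

All tangent hyperplanes to both surfaces lie at distance $1$ from the origin, so the homogeneous extension of this map has constant Jacobian. Composing it with $\Theta_{k-1}\times{\rm id}$ gives $\Theta_k$ by induction. The value of the Jacobian is the ratio of the volumes of the cube and the ball.

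The same argument with meridians maps $\mathbb B^k$ onto a hemisphere of $S^k$ with constant Jacobian. Composition with $\Theta_k^{-1}$ and a similarity proves the second claim.
\end{proof}

\subsection{Construction of $W$}

We use the reflection construction of Zorich \cite{Z} and the associated Latt\`es-type mappings of Mayer \cite{Ma}, starting from the map given by Lemma~\ref{lem:cube}.

\begin{lemma}\label{lem:W}
There is a constant $L=L(q)$ such that, for each integer $N\ge2$, there exists a quasiregular mapping $W:\R^n\to\R^n$ of degree $\nu=N^{q-1}$ with the following properties.
\begin{enumerate}
\item[\rm(i)] The mapping $W$ fixes each point of $P$ and has local index $\nu$ there.
\item[\rm(ii)] At almost every $(x,z)$ we have $J_W=\nu$. Moreover, $DW$ is an isometry on $E_z$, and it maps $E_z^\perp$ onto the orthogonal complement of $DW(E_z)$, multiplying lengths by at least $N/L$.
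\end{enumerate}
In particular, $K_I(W)=\nu$ when $N\ge L$.
\end{lemma}

\begin{proof}
Take a bi-Lipschitz map with constant Jacobian from $[0,1]^{q-1}$ onto the upper hemisphere of $S^{q-1}$. Extend it to a Lipschitz map $Z:\R^{q-1}\to S^{q-1}$ by matching reflections in the faces of the integer cubes with reflection in the equator. The Jacobian of $Z$ is almost everywhere equal to one non-zero constant.

We have $Z(u)=Z(u')$ if and only if $u'\in Ou+2\Z^{q-1}$ for some diagonal matrix $O$ with entries $\pm1$ and determinant $1$. This relation is preserved on multiplying $u$ and $u'$ by $N$. Hence
\[ A(Z(u))=Z(Nu) \]
defines a map $A:S^{q-1}\to S^{q-1}$. It is Lipschitz on each closed hemisphere, and so on the sphere. Almost everywhere,
\[ DA(Z(u))=N\,DZ(Nu)\,DZ(u)^{-1}. \]
Thus $J_A=\nu$ and $\ell(DA)\ge N/L$, with $L$ independent of $N$. In particular, $A$ has degree $\nu$.

Now define $W(x,0)=(x,0)$ and
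\[ W(x,z)=\big(x,\,|z|A(z/|z|)\big)\quad\mbox{for } z\ne0. \]
Property (ii) is immediate. Since $W$ is Lipschitz and $J_W=\nu$, it is quasiregular. Every ball centred at a point of $P$ is its own full pre-image and is mapped onto itself with degree $\nu$. This gives (i).
\end{proof}

\subsection{The inner dilatation of $W\circ\Phi^{-1}$}

For a quasiconformal homeomorphism $\Phi$ of $\R^p\times\R^q$, we define
\[ \kappa(\Phi)=\mathop{\rm ess\,sup}_{(x,z)}\frac{\|D\Phi(x,z)|_{E_z}\|^n}{J_\Phi(x,z)}. \]
Only the restriction to $E_z$ appears in the numerator, so it is possible for $\kappa(\Phi)$ to be less than~$1$.

\begin{proposition}\label{prop:reduce}
Let $\kappa'>\kappa(\Phi)$. For all sufficiently large $N$, the quasiregular mapping $f=W\circ\Phi^{-1}$ maps $F=\Phi(P)$ homeomorphically onto $P$ and satisfies
\[ i(x,f)=\deg f\ge K_I(f)/\kappa'\quad\mbox{for all }x\in F. \]
\end{proposition}

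\begin{proof}
By Lemma~\ref{lem:W}(i), the degree of $f$ and its local index on $F$ both equal $\nu$, and $f|_F=\Phi^{-1}|_F$. It remains to estimate $K_I(f)$.

Quasiconformal maps preserve null sets and have an invertible derivative almost everywhere. So, at corresponding points, we have almost everywhere that
\[ (Df)^{-1}=D\Phi\,(DW)^{-1}\quad\mbox{and}\quad J_f=\nu/J_\Phi. \]
Choose $H$ such that $\|D\Phi\|\le H\ell(D\Phi)$ almost everywhere. By Lemma~\ref{lem:W}(ii), the image of a unit vector under $(DW)^{-1}$ is the sum of a vector in $E_z$ of length at most $1$ and a vector of length at most $L/N$. Hence
\[ \|(Df)^{-1}\|\le(1+HL/N)\,\|D\Phi|_{E_z}\|. \]
Since $\ell(Df)=\|(Df)^{-1}\|^{-1}$, we conclude that $K_I(f)\le(1+HL/N)^n\kappa(\Phi)\,\nu$.
\end{proof}

\section{A slowly approached snowflake curve}\label{sect:curve}

From now on we fix $d>1$ and write $\alpha=1/d$. The curve $\gamma_0$ in the next lemma is a version of Assouad's embedding \cite{A} of the snowflaked line. The important feature is the factor $\alpha$ in \eqref{eq:slow}, with $B$ bounded as $d\to\infty$. We obtain it by switching on each oscillation gradually, over about $d$ dyadic scales.

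\begin{lemma}\label{lem:curve}
There exist an integer $m\ge2$, a constant $B\ge1$ and a continuous map $\gamma:\R\times[0,\infty)\to\R^m$, locally Lipschitz for $y>0$, such that
\begin{equation}\label{eq:slow}
\|\partial_x\gamma(x,y)\|_\infty\le B\alpha y^{\alpha-1}\quad\mbox{and}\quad\|\partial_y\gamma(x,y)\|_\infty\le B\alpha y^{\alpha-1}
\end{equation}
whenever $y>0$ is not a power of $2$, and such that $\gamma_0=\gamma(\cdot,0)$ satisfies
\begin{equation}\label{eq:holder}
|x-x'|^\alpha\le\|\gamma_0(x)-\gamma_0(x')\|_\infty\le3B|x-x'|^\alpha.
\end{equation}
If $d\ge8$ is an integer, then we may take $m=6d$ and $B=3$.
\end{lemma}

\begin{proof}
Choose an integer $M$ with $M\alpha\ge3$ and $M(1-\alpha)\ge10$. If $d\ge8$ is an integer, take $M=3d$. Put $m=2M$ and identify $\R^m$ with $\C^M$; the maximum norm still refers to the real co-ordinates. Let $e_j$ be the standard basis vectors of $\C^M$, with $j$ read modulo $M$. With $c=(4\pi/3)^\alpha$, define
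\[ \gamma(x,y)=c\sum_{j\in\Z}\left(a_j(y)\exp({\rm i}\,2^jx)-2^{-j\alpha}\right)e_j,\qquad a_j(y)=\max\{2^{-j\alpha}-2^{j\alpha}y^{2\alpha},\,0\}. \]
The $j$th term of the sum has modulus at most $2\cdot2^{-j\alpha}$, and also at most $2^{j\alpha}y^{2\alpha}+2^{j(1-\alpha)}|x|$. The series therefore converges locally uniformly.

Write $t=2^jy$. The $j$th term is locally constant where $t>1$. Where $0<t<1$, its derivatives with respect to $y$ and $x$ have moduli
\[ 2\alpha y^{\alpha-1}t^\alpha\quad\mbox{and}\quad y^{\alpha-1}t^{1-\alpha}(1-t^{2\alpha})\le2\alpha y^{\alpha-1}t^{1-\alpha}\log(1/t) \]
respectively. As $j$ runs through one residue class, these values of $t$ form a geometric progression in $(0,1)$ with ratio $2^{-M}$. Summing proves \eqref{eq:slow} for some $B$ depending only on $d$. If $d\ge8$, then $t^{1-2\alpha}\log(1/t)\le t^{1/2}\log(1/t)<1$, so both moduli are at most $2\alpha y^{\alpha-1}t^\alpha$. The sum of $t^\alpha$ over one class is at most $8/7$, and $c<5/4$. Hence $B=3$ suffices in this case.

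Integrating \eqref{eq:slow} gives
\begin{equation}\label{eq:vertical}
\|\gamma(x,y)-\gamma(x,y')\|_\infty\le B\,|y^\alpha-(y')^\alpha|.
\end{equation}
Let $h=|x-x'|>0$. The upper bound in \eqref{eq:holder} follows by going from $(x,0)$ to $(x',0)$ by way of $(x,h)$ and $(x',h)$.

For the lower bound, choose $j$ with $2\pi/3<2^jh\le4\pi/3$, and consider the $e_j$ component of $(\gamma_0(x)-\gamma_0(x'))/c$. The term with index $j$ has modulus at least $\sqrt3\cdot2^{-j\alpha}$. The terms with indices $j\pm M,j\pm2M,\ldots$ contribute at most
\[ 2^{-j\alpha}\sum_{s\ge1}\left(2\cdot8^{-s}+\frac{4\pi}3\,2^{-10s}\right)<0.3\cdot2^{-j\alpha}. \]
Since $\sqrt3-0.3>\sqrt2$, either the real or the imaginary part of this component has modulus at least $2^{-j\alpha}\ge h^\alpha/c$.
\end{proof}

We also need to recover $x$ approximately from a point near $\gamma_0(x)$. This is done by a variant of McShane's extension formula \cite{Mc}.

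\begin{lemma}\label{lem:g}
There is a locally Lipschitz function $g:\R^m\to\R$ with the following property. If $x\in\R$, $v\in\R^m$ and $r=\|v-\gamma_0(x)\|_\infty$, then
\[ |g(v)-x|\le2^dr^d, \]
and the local Lipschitz constant of $g$ at $v$, with respect to $\|\cdot\|_\infty$, is at most $3d\,2^dr^{d-1}$.
\end{lemma}

\begin{proof}
Define
\[ g(v)=\inf_{t\in\R}\left(t+2^d\|v-\gamma_0(t)\|_\infty^d\right). \]
Taking $t=x$ gives $g(v)\le x+2^dr^d$. For any $t$, put $r'=\|v-\gamma_0(t)\|_\infty$. By \eqref{eq:holder} and convexity,
\[ |t-x|\le(r+r')^d\le2^{d-1}(r^d+(r')^d), \]
and so
\[ t+2^d(r')^d\ge x-2^{d-1}r^d+2^{d-1}(r')^d. \]
This proves the first claim. It also shows that the infimum is attained, and that $(r')^d\le3r^d$ at any minimizing $t$. Now take two points near $v$, and use a minimizer for each as a competitor for the other. We find that the local Lipschitz constant at $v$ is at most $2^dd\,(3^{1/d}r)^{d-1}\le3d\,2^dr^{d-1}$.
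\end{proof}

\section{The quasiconformal mapping $\Phi$}\label{sect:Phi}

Let $m$ and $B$ be as in Lemma~\ref{lem:curve}. We put
\[ k=mp,\qquad l=n-p-k,\qquad \Lambda=(6B)^d, \]
so that $q=k+l$. The whole of this section is devoted to the following result.

\begin{proposition}\label{prop:Phi}
If $l\ge2$, then there is a quasiconformal homeomorphism $\Phi$ of $\R^n$ such that $\dim\Phi(P)=dp$ and
\begin{equation}\label{eq:kappa}
\frac1{\kappa(\Phi)}>d^{\,n-1}\left(\frac{p^pk^kl^l}{n^n}\right)^{1/2}\left(\frac3{10}\right)^k(7d\Lambda)^{-p}.
\end{equation}
\end{proposition}

We first construct a quasiconformal map $\Psi$, for which we have good estimates only on a certain cone. We then change co-ordinates so that the complement of the cone does not affect~$\kappa$.

\subsection{Construction of $\Psi$}

Write points of $\R^n$ as $(x,a,b)$, where $x=(x_1,\ldots,x_p)\in\R^p$, $a=(a_1,\ldots,a_p)\in(\R^m)^p$ and $b\in\R^l$. Put
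\[ y=\max\{\|a\|_\infty,|b|\}\quad\mbox{and}\quad\Gamma(x,y)=(\gamma(x_1,y),\ldots,\gamma(x_p,y))\in\R^k. \]
As in Klee's trick for extending embeddings \cite{K}, we proceed in two steps. The first takes $P$ to the graph of $\Gamma(\cdot,0)$, and the second removes the $x$ co-ordinate from this graph.

Define $\Psi_1(x,a,b)=(x,v,w)$, where
\begin{equation}\label{eq:vw}
v=\Gamma(x,y)+2By^{\alpha-1}a,\qquad w=y^{\alpha-1}b.
\end{equation}
The terms containing $y^{\alpha-1}$ are taken to be zero when $y=0$. Next, for any point $(x,v,w)$, let $u\in\R^p$ have co-ordinates $u_s=x_s-g(v_s)$, and let
\[ \delta=\max\left\{|w|^d,\ \frac1\Lambda\max_s\dist(v_s,\gamma_0(\R))^d\right\},\qquad\sigma=\max\left\{\frac{\|u\|_\infty}\Lambda,\ \delta\right\}. \]
The distance here is measured in the maximum norm. Define $\Psi_2(x,v,w)=(T,v,w)$, where
\[ T=\eta\,\sigma^{\alpha-1}u,\qquad\eta=\frac{B\alpha}{2\Lambda}, \]
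and $T=0$ when $\sigma=0$. Both maps are continuous. We set $\Psi=\Psi_2\circ\Psi_1$. Since $g(\gamma_0(t))=t$, we have
\begin{equation}\label{eq:onP}
\Psi(x,0,0)=(0,\Gamma(x,0),0).
\end{equation}

\begin{lemma}\label{lem:homeo}
The mapping $\Psi$ is a homeomorphism of $\R^n$.
\end{lemma}

\begin{proof}
By invariance of domain, it is enough to show that $\Psi_1$ and $\Psi_2$ are bijections. Given $(x,v,w)$, any solution of \eqref{eq:vw} must satisfy
\[ y^\alpha=\max\left\{\frac{\|v-\Gamma(x,y)\|_\infty}{2B},\ |w|\right\}. \]
By \eqref{eq:vertical}, the right-hand side is a $\frac12$-Lipschitz function of $y^\alpha\in[0,\infty)$. So this equation has exactly one solution $y$. If $y>0$, then \eqref{eq:vw} determines $a$ and $b$, and these do satisfy $\max\{\|a\|_\infty,|b|\}=y$. If $y=0$, then $(x,0,0)$ is the unique pre-image.

For $\Psi_2$, fix $(v,w)$, and hence $\delta$. Then $x\mapsto u$ is a translation. The map $u\mapsto T$ preserves rays from the origin, and $\|T\|_\infty$ is a continuous function of $\|u\|_\infty$ that increases strictly from $0$ to $\infty$.
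\end{proof}

In the rest of this section, $v$, $w$, $u$, $\sigma$ and $T$ are regarded as functions of $(x,a,b)$. We let
\[ \Omega=\{(x,a,b):|b|>\|a\|_\infty\}, \]
and $C$ denotes positive constants that depend only on $n$, $p$ and $d$.

\begin{lemma}\label{lem:qc}
The mapping $\Psi$ is quasiconformal. It is locally Lipschitz off $P$, and almost everywhere
\begin{equation}\label{eq:crude}
\|D\Psi\|\le Cy^{\alpha-1}\quad\mbox{and}\quad J_\Psi\ge C^{-1}y^{(\alpha-1)n}.
\end{equation}
On $\Omega$ we have $\sigma=y$ and, almost everywhere,
\begin{equation}\label{eq:JPsi}
J_\Psi=\alpha(2B)^k\eta^py^{(\alpha-1)n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $r_s=\|v_s-\gamma_0(x_s)\|_\infty$. By \eqref{eq:vertical} and \eqref{eq:vw}, we have $r_s\le3By^\alpha$. Lemma~\ref{lem:g} then gives
\begin{equation}\label{eq:u}
|u_s|\le\Lambda y\quad\mbox{and}\quad{\rm Lip}\,g(v_s)\le\frac{d\Lambda}B\,y^{1-\alpha},
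\end{equation}
where ${\rm Lip}$ is the local Lipschitz constant. Also $|w|^d\le y$, with equality when $|b|=y$. It follows that $\sigma\le y$ everywhere, and that $\sigma=|w|^d=y$ when $|b|=y$.

We next show that $\sigma\ge y/C$. It remains to consider the case where $\|a_s\|_\infty=y$ for some $s$, and then $r_s\ge By^\alpha$. Let $\gamma_0(t)$ be a point of $\gamma_0(\R)$ nearest to $v_s$. Its distance from $v_s$ is at most $(\Lambda\sigma)^\alpha$, so Lemma~\ref{lem:g} shows that
\[ |x_s-t|\le|u_s|+|g(v_s)-t|\le(1+2^d)\Lambda\sigma\le3^d\Lambda\sigma. \]
By \eqref{eq:holder}, we get $By^\alpha\le r_s\le(1+9B)(\Lambda\sigma)^\alpha$, as required.

Now suppose that $y>0$. By \eqref{eq:slow}, the functions $v$ and $w$ have local Lipschitz constants at most $Cy^{\alpha-1}$. As functions of $(v,w)$, both $g(v_s)$ and $\delta$ have local Lipschitz constants at most $Cy^{1-\alpha}$. Hence $u$ and $\sigma$, as functions of $(x,a,b)$, have local Lipschitz constants at most $C$. Since $\|u\|_\infty\le\Lambda y$ and $\sigma$ is comparable to $y$, the first part of \eqref{eq:crude} follows.

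To find the Jacobian of $\Psi_1$, write $z=(a,b)$ and $\zeta=(\partial_y\Gamma/(2B),0)\in\R^q$. For fixed $x$, the derivative of $z\mapsto(v/(2B),w)$ is almost everywhere
\[ y^{\alpha-1}I+\big((\alpha-1)y^{\alpha-2}z+\zeta\big)\otimes\nabla y. \]
As $y$ is a norm of $z$, we have $\nabla y\cdot z=y$, while $|\nabla y\cdot\zeta|\le\frac\alpha2y^{\alpha-1}$ by \eqref{eq:slow}. Therefore
\[ J_{\Psi_1}=(2B)^ky^{(\alpha-1)q}\left(\alpha+y^{1-\alpha}\,\nabla y\cdot\zeta\right)\ge\frac\alpha2(2B)^ky^{(\alpha-1)q}. \]
On $\Omega$ the function $y$ depends only on $b$, and so $\nabla y\cdot\zeta=0$ there.

The Jacobian of $\Psi_2$ is that of $u\mapsto T$ with $\delta$ fixed. Almost everywhere, it equals $\eta^p\sigma^{(\alpha-1)p}$ if $\|u\|_\infty<\Lambda\delta$, and $\alpha$ times this if $\|u\|_\infty>\Lambda\delta$. On the open set $\Psi_1(\Omega)$ we have $\sigma=|w|^d$, so the first formula applies. By the area formula, pre-images of null sets under $\Psi_1$ are null, and we may multiply the two Jacobians. This proves \eqref{eq:JPsi} and the second part of \eqref{eq:crude}.

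By \eqref{eq:crude}, the homeomorphism $\Psi$ is quasiconformal off $P$. Closed sets of zero $(n-1)$-dimensional measure are removable for quasiconformal homeomorphisms \cite[Theorem 35.1]{V}, so $\Psi$ is quasiconformal on $\R^n$.
\end{proof}

\subsection{Stretching along half-spaces}

Fix $\theta\in\R^k\times\R^l$ with $y(\theta)=1$, and use $(x,y)$ as co-ordinates on the half-space $\{(x,y\theta):x\in\R^p,\ y>0\}$. A dot will denote the derivative along this half-space in a direction $(\dot x,\dot y)$, wherever that derivative exists.

\begin{lemma}\label{lem:page}
If the half-space lies in $\Omega$, then $|\dot w|=\alpha y^{\alpha-1}|\dot y|$ and, for $s=1,\ldots,p$,
\[ \max\{\|\dot v_s\|_\infty,|\dot T_s|\}\le B\alpha y^{\alpha-1}(|\dot x_s|+3|\dot y|). \]
\end{lemma}

\begin{proof}
On the half-space we have $y^{\alpha-1}(a,b)=y^\alpha\theta$. The statements about $\dot w$ and $\dot v_s$ thus follow from \eqref{eq:vw} and \eqref{eq:slow}. Since $d\alpha=1$, the bound for $\dot v_s$ and \eqref{eq:u} give
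\[ |\dot u_s|\le|\dot x_s|+\Lambda(|\dot x_s|+3|\dot y|). \]
On $\Omega$ we have $T_s=\eta y^{\alpha-1}u_s$. Using $|u_s|\le\Lambda y$, we obtain
\[ |\dot T_s|\le\eta y^{\alpha-1}(|\dot u_s|+\Lambda|\dot y|)\le2\Lambda\eta\,y^{\alpha-1}(|\dot x_s|+3|\dot y|), \]
and $2\Lambda\eta=B\alpha$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Phi}}

Let $0<\varepsilon<1$, and consider the map from $S^{q-1}\subseteq\R^k\times\R^l$ to $\partial(\mathbb B^k\times\mathbb B^l)$ given by
\[ (a,b)\mapsto\left(\frac a{\max\{|a|,\sqrt{1-\varepsilon^2}\}},\ \frac b{\max\{|b|,\varepsilon\}}\right). \]
It takes the part where $|b|\ge\varepsilon$ diffeomorphically onto $\mathbb B^k\times S^{l-1}$, and the part where $|b|\le\varepsilon$ diffeomorphically onto $S^{k-1}\times\mathbb B^l$. So it is a bi-Lipschitz homeomorphism. In the co-ordinates $(a,b/|b|)$, area on $S^{q-1}$ has density $|b|^{l-2}\le1$. In the co-ordinates $(a/|a|,b)$ it has density $|a|^{k-2}\le1$. Hence the map multiplies area by at least $1$ on the first part and by at least $\varepsilon^{-l}$ on the second. As in Lemma~\ref{lem:cube}, the same lower bounds hold for the absolute value of the Jacobian of its homogeneous extension.

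Follow this extension by $\Theta_k\times{\rm id}$, and call the result $\Theta$. Then $\Theta$ is a homogeneous bi-Lipschitz homeomorphism of $\R^q$ with $y(\Theta(z))=|z|$. Let $S$ be the linear map of $\R^n$ that multiplies the last $l$ co-ordinates by $R=B\sqrt{10l}$, and define
\[ \Phi(\xi,z)=S\big(\Psi(\sqrt p\,\xi,\ \Theta(z))\big). \]
After composing with a reflection if necessary, which affects none of the estimates, $\Phi$ is quasiconformal. By \eqref{eq:onP} and \eqref{eq:holder}, the distance between $\Phi(\xi,0)$ and $\Phi(\xi',0)$ is comparable to $|\xi-\xi'|^\alpha$. Thus $\dim\Phi(P)=dp$.

Since $\Theta$ is homogeneous, a unit vector in $E_z$ corresponds to a direction $(\dot x,\dot y)=(\sqrt p\,\dot\xi,\dot y)$ along the half-space with $\theta=\Theta(z/|z|)$, where $|\dot\xi|^2+\dot y^2=1$. There are two cases.

Suppose first that $(\sqrt p\,\xi,\Theta(z))\notin\overline\Omega$. We have $|\theta|\le\sqrt{k+1}$, so \eqref{eq:crude} gives, almost everywhere,
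\[ \|D\Phi|_{E_z}\|\le Cy^{\alpha-1}\quad\mbox{and}\quad J_\Phi\ge C^{-1}\varepsilon^{-l}y^{(\alpha-1)n}, \]
with $C$ independent of $\varepsilon$. By choosing $\varepsilon$ small, we can make the contribution of these points to $\kappa(\Phi)$ as small as we wish.

Suppose next that $(\sqrt p\,\xi,\Theta(z))\in\Omega$. We have
\[ \sum_{s=1}^p(|\dot x_s|+3|\dot y|)^2\le p\,(|\dot\xi|+3|\dot y|)^2\le10p. \]
Each pair $(T_s,v_s)$ has $m+1$ real co-ordinates, and $(m+1)p=n-l$. Lemma~\ref{lem:page} therefore shows that
\[ \|D\Phi|_{E_z}\|\le\alpha y^{\alpha-1}\left(10B^2(n-l)+R^2\right)^{1/2}=\alpha y^{\alpha-1}B\sqrt{10n}. \]
By \eqref{eq:JPsi} and Lemma~\ref{lem:cube},
\[ J_\Phi\ge R^l\cdot\alpha(2B)^k\left(\frac{B\alpha}{2\Lambda}\right)^py^{(\alpha-1)n}\cdot p^{p/2}\,\frac{2^k}{\omega_k}. \]
Dividing, we find that almost everywhere in this case
\[ \frac{J_\Phi}{\|D\Phi|_{E_z}\|^n}\ge d^{\,n-1}\left(\frac{p^pl^l}{n^n}\right)^{1/2}\frac1{\omega_k}\left(\frac4{\sqrt{10}}\right)^k\left(2\sqrt{10}\,d\Lambda\right)^{-p}. \]
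Integrating $e^{-|a|^2/2}$ over the ball of radius $\sqrt k$ shows that $\omega_k\le(2\pi e/k)^{k/2}$. Since $4/\sqrt{20\pi e}>3/10$ and $2\sqrt{10}<7$, this proves \eqref{eq:kappa}. \qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:dim}}\label{sect:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n\le64p$, then we take $f=W$ and $F=P$, with $N\ge L$ in Lemma~\ref{lem:W}. So assume that $n>64p$, and let $d=\lfloor n/(8p)\rfloor$. Then $d\ge8$ and $d>n/(9p)$. By Lemma~\ref{lem:curve}, we may take $m=6d$ and $B=3$. Thus
\[ k=6dp\le\frac{3n}4,\qquad l=n-p-k>\frac n5>2,\qquad\Lambda=18^d. \]
We now estimate the factors in \eqref{eq:kappa}. Convexity of $t\log t$ gives $p^pk^kl^l\ge(n/3)^n$. As $d\ge8$, we have $7d\le(5/3)^d$, and so $(7d\Lambda)^p\le30^{dp}\le30^{n/8}$. Hence
\[ \frac1{\kappa(\Phi)}>d^{\,n-1}\left(3^{-1/2}\,(0.3)^{3/4}\,30^{-1/8}\right)^n>d^{\,n-1}(0.15)^n. \]
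Because $n\ge65$, we have $(1.05)^n>7$; that is, $(0.15)^n>7^{-(n-1)}$. Therefore
\[ \frac1{\kappa(\Phi)}>\left(\frac d7\right)^{n-1}>\left(\frac n{64p}\right)^{n-1}, \]
and Proposition~\ref{prop:reduce} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
The numbers $m$, $B$, $k$ and $\Lambda$ now depend only on $d$ and $p$. For $n\ge p+k+2$, Proposition~\ref{prop:Phi} applies. Since $(n/l)^l\le e^{p+k}$, we have $l^l/n^n\ge(en)^{-(p+k)}$. So \eqref{eq:kappa} gives $1/\kappa(\Phi)>n^{-C}d^{\,n-1}$ for a suitable $C=C(d,p)$. Proposition~\ref{prop:reduce} provides $f$ and $F=\Phi(P)$ satisfying the lower bound. The upper bound follows from \eqref{eq:dim}, because the local index is constant on $F$, while $\dim F=dp$ and $\dim f(F)=p$.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item The number $M(n,p)$ is non-increasing in $p$. Applying Theorem~\ref{thm:main} to $\lceil p\rceil$ shows that $M(n,p)\ge(n/(128p))^{n-1}$ for all real $p\in[1,n-2]$. The method does not give the order of $M(n,p)$ as $p\to0$.
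\item Tengvall \cite[Question 6.1]{T2} asks whether the ordinary winding map minimizes the inner dilatation among the quasiregular mappings obtained from it by changes of co-ordinates. The mappings $W$ are its counterparts in codimension $q$, and for large $N$ they too have inner dilatation equal to their degree. The proof of Theorem~\ref{thm:main} shows that they fail to be minimizers when $q>63p$ and $N$ is large. The case $q=2$ is not covered by our argument.
\item When $q\ge3$, the map $A$ has index two at almost every point of its branch set, which has codimension two. This is the source of the branch points of index two mentioned in Section~2.
\end{enumerate}
\end{remarks}

\end{document}
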